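\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}

\newcommand{\dimH}{\dim_H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The projection theorem for random covering sets]{A short proof of the projection theorem for random covering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Koivusalo, Li and Suomala proved that a ball-like random covering set almost surely has no exceptional directions in the projection theorem. We give a short, self-contained proof, valid in every dimension. It uses no Cantor subset and no conditioning. The only probabilistic input is a variance bound and a Chernoff bound for sums of independent variables.
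\end{abstract}
\maketitle
\noindent{\small{\bf AMS Subject Classification (2020)}:\ 60D05, 28A78, 28A80.}

\section{Introduction}

Let $g_1,g_2,\dots$ be subsets of the torus $\T^d$, and translate them by independent, uniformly distributed points $\xi_1,\xi_2,\ldots\in\T^d$. The points lying in infinitely many of the translates form the \emph{random covering set}
\[
E=\limsup_{n\to\infty}(\xi_n+g_n).
\]
Dvoretzky \cite{Dvoretzky} asked when random arcs cover the whole circle, and Shepp \cite{Shepp} gave the answer. When $E$ is a null set, one asks for its dimension instead. This was found for arcs by Fan and Wu \cite{FanWu} and Durand \cite{Durand}, and for more general shapes in \cite{JJKLS,Persson,FJJS}.

By the theorem of Marstrand and Mattila (see \cite{Mattila}), a Borel set of dimension $s$ projects to a set of dimension $\min\{s,k\}$ on almost every $k$-plane. For random sets one may hope to replace ``almost every'' by ``every'', as Rams and Simon \cite{RamsSimon} did for planar fractal percolation. Chen, Koivusalo, Li and Suomala \cite{CKLS} achieved this for random covering sets of dimension $s_0<k$ generated by ball-like sets. They gave the proof for $d=2$ and stated the extension to higher dimensions. Their theorem is the subject of this note.

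The proof in \cite{CKLS} first finds, with positive probability, a random Cantor set inside $E$ whose subdivision ratios grow very fast. It then controls the intersections of this set with all lines and all strips by a joint induction over the levels, conditioning at each level on the previous ones. Zero-one laws finish the argument. Chen \cite{Chen} later gave a simpler version of the induction for a related model, and Shmerkin and Suomala \cite{SS2} developed a general theory of such estimates. Both works assume bounded ratios between consecutive levels, so they do not cover the Cantor sets just mentioned. We know of no proof of the theorem other than the original one.

We start instead from a cover of $E$ by strips whose widths satisfy $\sum w_i^t<\infty$, and show that the strips must cover almost all of the unit cube. Otherwise they would miss a compact set $K$ of positive volume. A single estimate for averages of independent balls shows that every piece of $K$ of positive volume meets balls of arbitrarily large index in positive volume. Compactness then produces a point of $E$ in $K$. In particular, we never construct a measure on $E$, and no estimate has to be carried from one scale to the next.

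Several ingredients have earlier sources. Persson \cite{Persson} used weighted averages of the random sets, converging weakly to Lebesgue measure, to bound $\dimH E$ from below. He combined them with a lemma of Persson and Reeve \cite{PR}, which rests on energy estimates and on Falconer's large intersection classes \cite{Falconer94}. Our Lemma \ref{lem:cover} plays the role of that lemma for covers by strips, and its last step is the usual proof of Baire's theorem. Other ways of avoiding Cantor constructions for limsup sets are due to Eriksson-Bique \cite{EB} and He \cite{He}. Combining a large deviation bound with a discrete family of strips is standard; see \cite{Carbery,SS1,CKLS}.

Section \ref{sect:statement} states the theorem and reduces it to the claim about strips. Section \ref{sect:geom} contains the deterministic lemmata, and Section \ref{sect:prob} completes the proof. The last two sections are supplements. Section \ref{sect:cantor} gives a short proof of the theorem of \cite{CKLS} on random Cantor sets, which our argument bypasses, and Section \ref{sect:general} records a refinement to Hausdorff measures.

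\section{Random covering sets and their projections}\label{sect:statement}

Fix integers $1\le k\le d$. We write $\G_{d,k}$ for the set of $k$-dimensional linear subspaces of $\R^d$, $\pi_V$ for the orthogonal projection onto $V$, $\LL$ for Lebesgue measure and $\HH^t$ for Hausdorff measure. Balls are open. We identify $\T^d$ with the subset $[0,1)^d$ of $I=[0,1]^d$. The toral and Euclidean metrics agree on each of the $2^d$ dyadic cubes of side $1/2$. Hence a set of toral diameter $\rho$ is a union of $2^d$ sets of Euclidean diameter at most $\rho$.

Let $\rho_n$ be the diameter of $g_n$. The sequence $(g_n)$ is \emph{ball-like} if $\rho_n\to0$ and there are balls $B(x_n,\delta_n)\subset g_n$ with
\begin{equation}\label{eq:ball-like}
\lim_{n\to\infty}\frac{\log\rho_n}{\log\delta_n}=1.
\end{equation}
Put $s_0=\inf\{s\ge0:\sum_n\rho_n^s<\infty\}$.

\begin{theorem}\label{main}
If $(g_n)$ is ball-like, then almost surely
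\[
\dimH\pi_V(E)=\min\{s_0,k\}\quad\text{for every }V\in\G_{d,k}.
\]
\end{theorem}

\begin{remark}
The case $d=2$, $k=1$, $s_0<1$ is the main result of \cite{CKLS}, Theorem 5.1 there. The case $s_0<k\le d$ is \cite[Theorem 6.2]{CKLS}. We do not need $(\rho_n)$ to be monotone. Nor do we assume the formula $\dimH E=\min\{s_0,d\}$, which is the case $k=d$.
\end{remark}

A \emph{strip} of width $w(S)=w>0$ is a set
\[
S=\{x\in I:|\pi_V(x-y)|<w\},\qquad V\in\G_{d,k},\ y\in I.
\]
Its volume satisfies
\begin{equation}\label{eq:volume}
\LL(S)\le Cw(S)^t\quad\text{for all }0\le t\le k,
\end{equation}
where, throughout, $C=C(d)\ge1$ is the constant of Lemma \ref{lem:volume} below. Theorem \ref{main} reduces to the next statement, in which the strips need not be parallel.

\begin{theorem}\label{thm:strips}
Let $0<t<k$ and $0<\delta_n<1/2$, and suppose that $\sum_n\delta_n^t=\infty$. Then almost surely every countable family of strips $S_i$ that covers $\limsup_nB(\xi_n,\delta_n)$ and has $\sum_iw(S_i)^t<\infty$ satisfies $\LL(\bigcup_iS_i)=1$.
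\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{thm:strips}]
For each $j$, the sets $\xi_n+g_n$ with $n\ge j$ cover $E$. Thus $\HH^s(E)=0$ for $s>s_0$, which gives the upper bound.

Let $0<t<\min\{s_0,k\}$. Then $\sum_n\delta_n^t=\infty$ by \eqref{eq:ball-like}, and after dropping finitely many terms we have $\delta_n<1/2$. The points $\xi_n+x_n$ are independent and uniform, so the conclusion of Theorem \ref{thm:strips} holds almost surely for the subset $\limsup_nB(\xi_n+x_n,\delta_n)$ of $E$. Fix such an outcome. If $\HH^t(\pi_V(E))=0$ for some $V$, then $E$ can be covered by strips $S_i$ with $\sum_iw(S_i)^t<1/C$. By \eqref{eq:volume},
\[
1=\LL\Big(\bigcup_iS_i\Big)\le C\sum_iw(S_i)^t<1,
\]
which is absurd. So $\dimH\pi_V(E)\ge t$ for every $V$. Now let $t$ increase to $\min\{s_0,k\}$ along a sequence.
\end{proof}

\section{Geometric lemmata}\label{sect:geom}

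\begin{lemma}\label{lem:volume}
There is $C=C(d)\ge1$ such that if $A$ is a cube of side $r$, or a ball in $\T^d$ of radius $r<1/2$, then for every strip $S$ and every $0\le t\le k$,
\[
\frac{\LL(A\cap S)}{\LL(A)}\le C\Big(\frac{w(S)}{r}\Big)^t.
\]
\end{lemma}

\begin{proof}
Take orthonormal coordinates whose first $k$ axes span the subspace defining $S$. A set of Euclidean diameter at most $\rho$ meets $S$ inside a box of volume $\min\{2w(S),\rho\}^k\rho^{d-k}\le(2w(S))^t\rho^{d-t}$. The set $A$ is a union of at most $2^d$ such sets with $\rho=2\sqrt d\,r$, and $\LL(A)$ is comparable to $r^d$.
\end{proof}

\begin{lemma}\label{lem:net}
Let $D=d^2+d+1$. There is a countable family $\DD$ of strips of width at most $1$ with $\sum_{S\in\DD}w(S)^D<\infty$ and the following property. If $R\ge1$, $t>0$, and a probability measure $\mu$ satisfies $\mu(S)\le Rw(S)^t$ for all $S\in\DD$, then $\mu(S)\le4^tRw(S)^t$ for all strips $S$.
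\end{lemma}

\begin{proof}
The maps $f(x)=\pi_V(x-y)$ with $V\in\G_{d,k}$ and $y\in I$ form a bounded set in the $(D-1)$-dimensional space of affine maps of $\R^d$, normed by $\sup_I|f|$. For each $i\ge1$, this set has a $2^{-i}$-dense subset with $O(2^{i(D-1)})$ elements. For each of these elements $f$, put the strip $\{x\in I:|f(x)|<2^{1-i}\}$ in $\DD$. Then the series converges. By the triangle inequality, a strip of width $w\in(2^{-i-1},2^{-i}]$ lies in a member of $\DD$ of width $2^{1-i}<4w$. For $w>1/2$ the claimed bound exceeds $1$.
\end{proof}

The next lemma takes the place of the Cantor construction.

\begin{lemma}\label{lem:cover}
Let $G_1\supset G_2\supset\cdots$ be open subsets of $(0,1)^d$, and let $\mu_j\ll\LL$ be probability measures with $\mu_j(G_j)=1$. Assume that, for some $t,R>0$,
\begin{itemize}
\item[(a)] $\liminf_j\mu_j(U)\ge\LL(U)$ for every open $U\subset(0,1)^d$;
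\item[(b)] $\mu_j(S)\le Rw(S)^t$ for all $j$ and all strips $S$.
\end{itemize}
If strips $S_i$ cover $\bigcap_jG_j$ and $\sum_iw(S_i)^t<\infty$, then $\LL(\bigcup_iS_i)=1$.
\end{lemma}

\begin{proof}
The set $K=I\setminus\bigcup_iS_i$ is compact. Call an open set $U\subset(0,1)^d$ \emph{good} if $\LL(U\cap K)>0$.

We claim that if $U$ is good, then so is $U\cap G_j$ for every $j$. For any $p$, the open set $W=U\setminus\bigcup_{i\le p}\overline{S_i}$ has $\LL(W)\ge\LL(U\cap K)$, because strips have null boundary. Since $U\cap K\supset W\setminus\bigcup_{i>p}S_i$, conditions (a) and (b) give
\[
\liminf_{j\to\infty}\mu_j(U\cap K)\ge\LL(U\cap K)-R\sum_{i>p}w(S_i)^t.
\]
The right side is positive for large $p$. As $\mu_j\ll\LL$ and $\mu_j(G_j)=1$, the set $U\cap G_j$ is good for all large $j$. The $G_j$ decrease, so the claim follows.

Suppose that $\LL(K)>0$, so that $U_0=(0,1)^d$ is good. A good set is a countable union of balls whose closures it contains, and one of these balls must be good. By the claim, we can therefore choose good balls $U_1,U_2,\dots$ with $\overline{U_j}\subset U_{j-1}\cap G_j$. The nonempty compact sets $\overline{U_j}\cap K$ decrease, so they have a common point. This point lies in $\bigcap_jG_j$ but in no $S_i$, a contradiction.
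\end{proof}

\section{Main proofs}\label{sect:prob}

Let $t$ and $(\delta_n)$ be as in Theorem \ref{thm:strips}, and let $\nu_n$ be normalised Lebesgue measure on the toral ball $B_n=B(\xi_n,\delta_n)$. For each $j$, choose $n_j\ge j$ so that $\sigma_j=\sum_{n=j}^{n_j}\delta_n^t\ge j^2$, and put
\[
\mu_j=\frac1{\sigma_j}\sum_{n=j}^{n_j}\delta_n^t\,\nu_n .
\]
The measures $\nu_n$ are independent. Each point lies in $B_n$ with probability $\LL(B_n)$, so Fubini's theorem gives $\EE\,\mu_j(A)=\EE\,\nu_n(A)=\LL(A)$ for every Borel set $A\subset I$. We verify the two conditions of Lemma \ref{lem:cover}.

\begin{lemma}\label{lem:weak}
Almost surely, $\liminf_j\mu_j(U)\ge\LL(U)$ for every open $U\subset(0,1)^d$.
\end{lemma}

\begin{proof}
Let $Q\subset I$ be a half-open dyadic cube. Since $0\le\nu_n(Q)\le1$, the variance of $\mu_j(Q)$ is at most $\sigma_j^{-2}\sum_{n=j}^{n_j}\delta_n^{2t}\le\sigma_j^{-1}\le j^{-2}$. Hence $\sum_j(\mu_j(Q)-\LL(Q))^2$ has finite expectation. So almost surely $\mu_j(Q)\to\LL(Q)$ for all such $Q$. Every open $U\subset(0,1)^d$ is a countable disjoint union of such cubes, and Fatou's lemma applies.
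\end{proof}

\begin{lemma}\label{lem:chernoff}
Almost surely, for all large $j$, every strip $S$ satisfies $\mu_j(S)\le4^{t+1}Cw(S)^t$.
\end{lemma}

\begin{proof}
Fix $j$ and a strip $S\in\DD$ of width $w\le 1$. Set
\[
X_n=\frac{\delta_n^t\,\nu_n(S)}{Cw^t},\qquad
X=\sum_{n=j}^{n_j}X_n=\frac{\sigma_j\,\mu_j(S)}{Cw^t}.
\]
The $X_n$ are independent, and $0\le X_n\le1$ by Lemma \ref{lem:volume}. Also $\EE X\le\sigma_jw^{k-t}$, because $\LL(S)\le Cw^k$. For $z\ge1$, convexity gives $z^{X_n}\le1+zX_n$, and so
\[
\EE z^X\le\prod_n(1+z\,\EE X_n)\le e^{z\,\EE X}.
\]
Take $z=ew^{t-k}$. By Markov's inequality,
\[
\PP\big(\mu_j(S)>4Cw^t\big)=\PP(X>4\sigma_j)\le z^{-4\sigma_j}e^{e\sigma_j}\le e^{-\sigma_j}w^{4(k-t)\sigma_j}.
\]
Once $4(k-t)j^2\ge D$, this is at most $e^{-j}w^D$, which is summable over all pairs $(j,S)$ with $S\in\DD$. By the Borel--Cantelli lemma, almost surely for all large $j$ we have $\mu_j(S)\le4Cw(S)^t$ for every $S\in\DD$. Now apply Lemma \ref{lem:net}.
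\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strips}]
The sets $G_j=(0,1)^d\cap\bigcup_{n\ge j}B_n$ are open and decreasing, and their intersection lies in $\limsup_nB_n$. Moreover $\mu_j\ll\LL$ and $\mu_j(G_j)=1$. By Lemmas \ref{lem:weak} and \ref{lem:chernoff}, for almost every outcome the hypotheses of Lemma \ref{lem:cover} hold after finitely many $j$ are discarded. That lemma gives the conclusion.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Application to random Cantor sets}\label{sect:cantor}

The projection theorem for random Cantor sets \cite[Theorems 2.1 and 6.1]{CKLS} was not needed above, but it is of independent interest. It also follows quickly from Lemmas \ref{lem:volume} and \ref{lem:net}.

Let $M_n\ge2$ and $1\le N_n\le M_n^d$ be integers, with no restriction on their growth. Put $r_0=P_0=1$ and
\[
r_n=(M_1\cdots M_n)^{-1},\qquad P_n=N_1\cdots N_n,\qquad s=\liminf_{n\to\infty}\frac{\log P_n}{-\log r_n}.
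\]
To each word $u=u_1\dots u_n$ with $n\ge1$ and $1\le u_i\le N_i$, attach a digit $a_u$ chosen uniformly from $\{0,\dots,M_n-1\}^d$, all choices being independent. Writing $u|i=u_1\dots u_i$, define
\[
Q_u=\sum_{i=1}^nr_ia_{u|i}+r_nI,\qquad F=\bigcap_{n\ge1}\bigcup_{|u|=n}Q_u .
\]
Thus each cube of level $n-1$ picks $N_n$ of its $M_n^d$ grid subcubes, with repetitions allowed, as in \cite{CKLS}.

\begin{theorem}\label{thm:cantor}
Almost surely, $\dimH\pi_V(F)=\min\{s,k\}$ for every $V\in\G_{d,k}$.
\end{theorem}

We bound moments by revealing the branches of the tree one at a time. This is a familiar device; compare Falconer \cite{Falconer10}.

\begin{proof}
The upper bound holds because $P_n$ cubes of side $r_n$ cover $F$. For the lower bound, let $0<t<\tau<\min\{s,k\}$. Since $\tau<s$ and $r_n\le2^{-n}$, the number $A=C\sum_{n\ge0}P_n^{-1}r_n^{-\tau}$ is finite. Let $\lambda$ be the uniform product measure on the set $\Sigma$ of infinite words. It has no atoms, as $P_n\to\infty$. Let $\mu$ be its image under the map $x(u)=\sum_{i\ge1}r_ia_{u|i}\in F$. For a strip $S$ of width $w$, Fubini's theorem gives
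\[
\EE\big(\mu(S)^m\big)=\int p_m\,d\lambda^m,\qquad
p_m(u^1,\dots,u^m)=\PP\big(x(u^1),\dots,x(u^m)\in S\big).
\]

Fix $u^1,\dots,u^{m-1}$. Let $\Sigma_n$ be the set of words whose longest prefix shared with one of these has length $n$. (If $m=1$, take $\Sigma_0=\Sigma$ and $p_0=1$.) The sets $\Sigma_n$, $n\ge0$, cover $\lambda$-almost all of $\Sigma$, and $\lambda(\Sigma_n)\le m/P_n$. For $u\in\Sigma_n$, the digits $a_{u|i}$ with $i>n$ do not occur in $x(u^1),\dots,x(u^{m-1})$. Given all the other digits, $x(u)$ is uniformly distributed in a cube of side $r_n$. So Lemma \ref{lem:volume} gives
\[
p_m(u^1,\dots,u^{m-1},u)\le C(w/r_n)^\tau\,p_{m-1}(u^1,\dots,u^{m-1}).
\]
Integrating, we obtain $\EE(\mu(S)^m)\le mAw^\tau\,\EE(\mu(S)^{m-1})$, and hence $\EE(\mu(S)^m)\le m!\,(Aw^\tau)^m$.

Choose $m$ with $m(\tau-t)\ge D$. By Markov's inequality,
\[
\sum_{S\in\DD}\PP\big(\mu(S)>w(S)^t\big)\le m!\,A^m\sum_{S\in\DD}w(S)^D<\infty .
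\]
By the Borel--Cantelli lemma and Lemma \ref{lem:net}, there is almost surely an $R<\infty$ with $\mu(S)\le Rw(S)^t$ for all strips $S$. Every cover of $F$ by strips then has $\sum_iw(S_i)^t\ge1/R$, so $\HH^t(\pi_V(F))>0$ for every $V$. Let $t$ increase to $\min\{s,k\}$ along a sequence.
\end{proof}

\section{Generalizations}\label{sect:general}

Theorem \ref{thm:strips} loses nothing in the exponent. For balls, it therefore determines the Hausdorff measure of every projection, even at the critical exponent.

\begin{theorem}
Let $0<t<k$, $0<\delta_n<1/2$ and $E=\limsup_nB(\xi_n,\delta_n)$. Almost surely, for every $V\in\G_{d,k}$,
\[
\HH^t(\pi_V(E))=
\begin{cases}
0&\text{if }\sum_n\delta_n^t<\infty,\\
\infty&\text{if }\sum_n\delta_n^t=\infty.
\end{cases}
\]
\end{theorem}

\begin{proof}
In the first case, cover $E$ by the balls of index $n\ge j$ and let $j\to\infty$. In the second, fix an outcome as in Theorem \ref{thm:strips} and suppose that $\HH^t(\pi_V(E))<\infty$. Then there is $M<\infty$ such that, for every $\varepsilon>0$, the set $E$ is covered by strips $S_i$ of width at most $\varepsilon$ with $\sum_iw(S_i)^t\le M$. Hence $1\le C\sum_iw(S_i)^k\le CM\varepsilon^{k-t}$, which fails for small $\varepsilon$.
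\end{proof}

\end{document}
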